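\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bV}{{\textstyle\bigwedge} V}
\newcommand{\bC}{{\textstyle\bigwedge} C}
\newcommand{\bY}{{\textstyle\bigwedge} Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{\bf Formality and the ideal generated by exact elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fern\'andez and Mu\~noz that formality and $(n-1)$--formality agree for compact connected orientable manifolds of dimension $2n$ or $2n-1$. We show that both properties are equivalent to a third one: in the minimal model, the volume element lies outside the ideal generated by the exact elements. No assumption is made on the fundamental group.
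\end{abstract}

\section{Introduction}

A connected manifold is formal when its minimal model is also a model of its cohomology algebra. Compact K\"ahler manifolds have this property~\cite{DGMS}, while nilmanifolds other than tori do not~\cite{Ha}. A priori, formality is a condition on all the generators of the minimal model, and there are usually infinitely many.

On a compact orientable manifold, Poincar\'e duality reduces what has to be checked. Miller~\cite{Mi} showed that nothing is left to check for $(k-1)$--connected manifolds of dimension at most $4k-2$. Further results of this kind, for simply connected manifolds, are due to Stasheff~\cite{St}, Kreck and Triantafillou~\cite{KT}, and Crowley and Nordstr\"om~\cite{CN}. Milivojevi\'c, Stelzig and Zoller~\cite{MSZ1} obtain related criteria from cyclic $C_\infty$--models.

Fern\'andez and Mu\~noz~\cite{FM} defined {\em $s$--formality}, a condition on the generators of degree at most $s$ (see Definition~\ref{sformal}). Their main theorem \cite[Theorem 3.1]{FM} says that, in dimensions $2n$ and $2n-1$, formality is equivalent to $(n-1)$--formality. They first reduce to even dimension through a lemma on products, which rests on a second characterization of $s$--formality. They then correct the generators of degree $\geq n$ one by one, in a double induction. Each step is divided into cases according to the power of the new generator in a closed element, and according to the degree of that element. The formality criterion of~\cite{DGMS} finishes the argument.

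The aim of this note is to prove the theorem without these steps. Let $\cM$ be the minimal model of $M$, let $\omega\in\cM$ represent a generator of the top cohomology, and let
 $$
 J=\cM\cdot d\cM
 $$
be the ideal generated by the exact elements. In Theorem~\ref{main} we prove
 $$
 M \hbox{ is $(n-1)$--formal}\quad\Longrightarrow\quad \omega\notin J
 \quad\Longrightarrow\quad M \hbox{ is formal}.
 $$
The first implication is an integration by parts, and uses no duality. It explains the number $n-1$: if $u\,dv$ has degree at most $2n$, then $u$ or $v$ has degree at most $n-1$. The second implication is one induction which involves no degree count, so neither the middle degree nor the parity of the dimension plays any role. Besides Poincar\'e duality, we use only the existence and uniqueness of minimal models, and the standard bigrading on the minimal model of a graded algebra~\cite{HS}.

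The closest antecedent of the second implication is the theorem of Milivojevi\'c, Stelzig and Zoller~\cite{MSZ2} that formality is preserved under domination, recently extended by Emprin~\cite{E}. The implication could be deduced from the algebraic form of their theorem, applied to $\cM\to\cM/J$, and we borrow from them the use of the dual module. Their proof is a computation with $A_\infty$--bimodules, followed by a comparison of associative and commutative formality. We need neither, and their theorem for compact manifolds comes out as Corollary~\ref{domination}. The idea of detecting formality with the derivation attached to a grading goes back to Sullivan's grading automorphisms \cite[\S 12]{Su}, and also underlies the Kaledin class~\cite{Ka,E}.

Section~\ref{exact} contains the definitions and the first implication. The theorem is proved in Section~\ref{volume}. In Section~\ref{applications} we read off three known results from the condition $\omega\notin J$.

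\section{$s$--formality and exact elements}\label{exact}

All algebras are real and graded commutative, and $|a|$ is the degree of a homogeneous element $a$. A differential algebra $(\cM,d)$ is {\em minimal} if it is free on a well ordered set of generators $x_\tau$, of positive and non-decreasing degrees, and each $dx_\tau$ is a polynomial in the generators preceding $x_\tau$. Every connected manifold $M$ has a {\em minimal model}, that is, a minimal algebra $\cM$ with a quasi-isomorphism to the de Rham algebra of $M$. It is unique up to isomorphism \cite[\S 14]{FHT}. One calls $\cM$, and $M$, {\em formal} if some morphism of differential algebras $\psi\colon(\cM,d)\to(H^*(\cM),0)$ satisfies $\psi(z)=[z]$ for all closed $z$.

The minimal model of an algebra with zero differential has a second grading, which records generators, relations, relations among relations, and so on.

\begin{theorem}[{\cite[\S 3]{HS}}]\label{bigraded}
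Let $H$ be a non-negatively graded algebra with $H^0=\RR$. There are a minimal algebra $(\bY,d)$, a quasi-isomorphism $\eps\colon(\bY,d)\to(H,0)$ and a decomposition $Y=\bigoplus_{p\geq0}Y_p$ into graded subspaces, with the following property. Give $Y_p$ {\em weight} $p$, and let weights add under products. Then $d$ lowers the weight by one, and $\eps$ vanishes in positive weight.
\end{theorem}

In particular, every cohomology class of $\bY$ has a representative in $\bY_0$.

\begin{definition}[{\cite[Definition 2.2]{FM}}]\label{sformal}
A minimal algebra $\cM$ is {\em $s$--formal} if it has a presentation $\cM=\bV$, with splittings $V^i=C^i\oplus N^i$ for $i\leq s$, such that
\begin{enumerate}
\item[\rm(i)] $d$ is zero on each $C^i$,
\item[\rm(ii)] $d$ is injective on each $N^i$,
\item[\rm(iii)] the closed elements of $I_s=N^{\leq s}\cdot\bV^{\leq s}$ are exact in $\cM$.
\end{enumerate}
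A connected manifold is $s$--formal when its minimal model is.
\end{definition}

The following is the easy half of \cite[Theorem 4.1]{DGMS}. We include the argument for completeness.

\begin{lemma}\label{easy}
A formal minimal algebra $\cM$ is $s$--formal for every $s$.
\end{lemma}

\begin{proof}
Let $\psi$ be as above. For $i\geq1$, let $Z^i$, $K^i$ and $P^i$ be the subspaces of $\cM^i$ formed by the closed elements, the kernel of $\psi$ and the decomposable elements. Since $\cM^i=Z^i+K^i$, we can choose $C^i\subset Z^i$ and $N^i\subset K^i$ with
 $$
 P^i+Z^i=P^i\oplus C^i,\qquad \cM^i=P^i\oplus C^i\oplus N^i.
 $$
The space $V=C\oplus N$ is a complement to the decomposables, so it generates $\cM$ freely. Condition (i) is clear, and (ii) holds because $N^i\cap Z^i=0$. Finally, a closed $z\in I_s$ has $[z]=\psi(z)=0$.
\end{proof}

We now relate $s$--formality to the ideal $J=\cM\cdot d\cM$.

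\begin{lemma}\label{parts}
Let $\cM$ be an $(n-1)$--formal minimal algebra, $n\geq 1$. Then every closed element $z\in J$ of degree at most $2n$ is exact.
\end{lemma}

\begin{proof}
Put $I=I_{n-1}$. The algebra $\bV^{<n}$ is the subalgebra generated by all the elements of degree less than $n$, and it splits as $\bC^{<n}\oplus I$. Hence
\begin{equation}\label{split}
\hbox{an element of degree $<n$ is a closed element plus an element of $I$.}
\end{equation}

Write $z$ as a sum of products $u\,dv$ with $|u|+|v|\leq 2n-1$. Modulo exact elements, $u\,dv$ equals $\pm v\,du$, so we may assume that $|u|<n$ in each product. If $u$ is closed then $u\,dv$ is exact, so by~(\ref{split}) we may also assume that $u\in I$. Thus it is enough to treat a closed element $z\in I\cdot\cM$.

As $I$ lives in positive degrees and $|z|\leq 2n$, no monomial of $z$ has two factors $x_\tau$ of degree $\geq n$. Therefore
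 $$
 z=b+a_1x_{\tau_1}+\cdots+a_rx_{\tau_r},\qquad
 b,a_j\in I,\quad |x_{\tau_j}|\geq n,\quad \tau_1<\cdots<\tau_r.
 $$
Suppose that $r>0$, and put $x=x_{\tau_r}$. The coefficient of $x$ in $dz$ is $da_r$, so $a_r$ is closed. By (iii), $a_r=dc$ for some $c$. Since $|c|<n$, (\ref{split}) lets us take $c\in I$. Then
 $$
 z-d(cx)=(z-a_rx)-(-1)^{|c|}c\,dx
 $$
lies in $I\cdot\cM$, is cohomologous to $z$, and involves only generators preceding $x$. The generators are well ordered, so after finitely many such replacements we reach a closed element of $I$. This is exact by (iii).
\end{proof}

The device of subtracting $d(cx)$ also appears in the proof given in~\cite{FM}.

\section{Formality and the volume element}\label{volume}

The equivalence of (a) and (b) below is the theorem of Fern\'andez and Mu\~noz.

\begin{theorem}\label{main}
Let $M$ be a compact connected orientable manifold of dimension $m=2n$ or $m=2n-1$, where $n\geq1$. Let $\cM$ be its minimal model, and let $\omega\in\cM^m$ be closed and not exact. The following are equivalent:
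\begin{enumerate}
\item[\rm(a)] $M$ is formal,
\item[\rm(b)] $M$ is $(n-1)$--formal,
\item[\rm(c)] $\omega$ does not belong to $J=\cM\cdot d\cM$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{easy} shows that (a) implies (b), and Lemma~\ref{parts} that (b) implies (c). Assume (c), and choose a linear form $\lambda\colon\cM^m\to\RR$ with $\lambda(J^m)=0$ and $\lambda(\omega)=1$.

Let $D$ be the dual of $\cM$, graded by $D^i=\Hom(\cM^{m-i},\RR)$. It is a differential $\cM$--module under the usual rules
 $$
 (fa)(b)=f(ab),\qquad af=(-1)^{|a||f|}fa,\qquad (df)(b)=(-1)^{|f|+1}f(db).
 $$
Define a map of $\cM$--modules $\Phi\colon\cM\to D$ by $\Phi(a)(b)=\lambda(ab)$. Because $\lambda$ vanishes on $J^m$,
\begin{equation}\label{phi}
 d\Phi(a)=0=\Phi(da)\qquad\hbox{for all } a\in\cM.
\end{equation}
In particular $\Phi$ is a chain map. Now $H^i(D)$ is the dual of $H^{m-i}(\cM)$, and $\lambda$ induces a non-zero form on $H^m(\cM)$. So Poincar\'e duality says that $\Phi^*\colon H^*(\cM)\to H^*(D)$ is an isomorphism.

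Let $\eps\colon\bY\to H^*(\cM)$ be given by Theorem~\ref{bigraded}. We shall construct a morphism of differential algebras $\rho\colon\bY\to\cM$, together with a map $\eta\colon\bY\to D$ of degree $-1$ which is a derivation along $\rho$,
 $$
 \eta(xx')=\eta(x)\rho(x')+(-1)^{|x|}\rho(x)\eta(x'),
 $$
in such a way that
\begin{equation}\label{euler}
 d\eta(x)+\eta(dx)=q\,\Phi(\rho(x))\qquad\hbox{for all $x$ of weight $q$.}
\end{equation}
The values of $\rho$ and $\eta$ can be prescribed on a homogeneous basis of each $Y_p$, subject only to $d\rho(y)=\rho(dy)$. Both sides of~(\ref{euler}) are derivations of degree zero along $\rho$: the left side is the commutator of $d$ and $\eta$, and on the right side weights add and $\Phi$ is a map of modules. So it suffices to check~(\ref{euler}) on these bases.

We define $\rho$ and $\eta$ on $\bY_{\leq p}$ by induction on $p$. For a basis element $y\in Y_0$, let $\rho(y)$ be a closed representative of $\eps(y)$, and let $\eta(y)=0$. Then
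\begin{equation}\label{zero}
 [\rho(x)]=\eps(x)\qquad\hbox{for all } x\in\bY_0.
\end{equation}
Now let $y$ be a basis element of $Y_p$, with $p\geq1$. The element $dy$ has weight $p-1$, so $\rho$ and $\eta$ are already defined on it, and~(\ref{euler}) gives
\begin{equation}\label{step}
 d\eta(dy)=(p-1)\,\Phi(\rho(dy)).
\end{equation}
The closed element $\rho(dy)$ is exact. For $p=1$ this follows from~(\ref{zero}), as $\eps(dy)=0$. For $p>1$ it follows from~(\ref{step}) and the injectivity of $\Phi^*$. Write $\rho(dy)=du$. By~(\ref{phi}) and~(\ref{step}), both $\Phi(u)$ and $\eta(dy)$ are closed. As $\Phi^*$ is surjective, there are a closed $z\in\cM^{|y|}$ and an $f\in D^{|y|-1}$ with
 $$
 p\,\Phi(u)-\eta(dy)=p\,\Phi(z)+df.
 $$
Set $\rho(y)=u-z$ and $\eta(y)=f$. Then $d\rho(y)=\rho(dy)$, and~(\ref{euler}) holds for $y$. This completes the induction.

Every class of $\bY$ is represented in $\bY_0$, so~(\ref{zero}) gives $\rho^*=\eps^*$. Hence $\rho$ is a quasi-isomorphism, and $\bY$ is a minimal model of $M$. The morphism $(\eps^*)^{-1}\circ\eps\colon\bY\to H^*(\bY)$ shows that it is formal.
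\end{proof}

\begin{remark}
The manifold enters only through Poincar\'e duality. The same proof applies, over any field of characteristic zero, to every minimal algebra whose cohomology is a Poincar\'e duality algebra of dimension $m\leq 2n$. There may be generators of degree one, and infinitely many generators in a given degree.
\end{remark}

\section{Applications}\label{applications}

Condition (c) is often easy to test directly. We illustrate this with three known theorems.

\begin{corollary}[Miller \cite{Mi}]
For $k\geq2$, every compact $(k-1)$--connected manifold of dimension $m\leq4k-2$ is formal.
\end{corollary}

\begin{proof}
The manifold is orientable, and its minimal model is generated in degrees $\geq k$. Exact elements are decomposable, so all elements of degree at most $2k-2$ are closed. In a product $u\,dv$ of degree $m$ we have $|u|+|v|\leq4k-3$. Thus $u$ or $v$ is closed, and $u\,dv$ is exact. Hence $\omega\notin J$.
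\end{proof}

\begin{corollary}[Milivojevi\'c, Stelzig and Zoller \cite{MSZ2}]\label{domination}
Let $g\colon X\to M$ be a smooth map of non-zero degree between compact connected oriented manifolds of the same dimension. If $X$ is formal, so is $M$.
\end{corollary}

\begin{proof}
Compose the morphism of minimal models $\cM\to\cM_X$ induced by $g$ with the morphism $\cM_X\to H^*(X)$ given by formality. The composite kills $J$, because its target has zero differential. It sends $\omega$ to $g^*[\omega]\neq0$, so $\omega\notin J$.
\end{proof}

\begin{corollary}[Hasegawa \cite{Ha}]
A compact nilmanifold whose Lie algebra $\mathfrak g$ is not abelian is not formal.
\end{corollary}

\begin{proof}
By Nomizu's theorem~\cite{No}, the minimal model is the exterior algebra $\bigwedge\mathfrak g^*$ with the Chevalley--Eilenberg differential. This differential is not zero, so $J\neq0$. Every non-zero ideal of $\bigwedge\mathfrak g^*$ contains the top exterior power, so $\omega\in J$.
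\end{proof}

\end{document}
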